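\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bI}{\mathbb I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\va}{\mathbf a}
\newcommand{\vn}{\mathbf n}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\title{Unrelaxed local solutions to quasistatic rate-independent\\
damage without a damage gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

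\begin{document}
\maketitle

\begin{abstract}
Quasistatic rate-independent partial damage at small strains is analysed in its
original local form, with no damage gradient, viscosity or nonlocal averaging.
For softening materials, the available existence results replace the damage
field by a homogenised mixture or by a Young measure. We prove that the
unmodified model has a local (weak) solution whose damage field is the
characteristic function of a growing set. The result holds in every dimension
and for arbitrary absolutely continuous loading. It covers the affine
degradation law at any contrast, and Lipschitz laws with small residual
stiffness. It follows from a theorem for all monotone Lipschitz laws: for each
$\eps>0$, there is an unrelaxed evolution that satisfies the energy inequality
with the given toughness $k$ on every time interval and is globally stable at
all times for the toughness $(1+\eps)k$. Under proportional loading, energy
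equality can be achieved. An example shows that $\eps=0$ is impossible.
\end{abstract}

\section{Introduction}

Continuum damage mechanics describes the loss of stiffness of a loaded solid by
an internal variable, an approach going back to Kachanov \cite{Kac}. In the
simplest theory this variable is a scalar $z\in[0,1]$, with $z=0$ in sound
material and $z=1$ in fully degraded material. It can only increase, each
increment costs a prescribed energy $k$ per unit volume, and the stored energy
depends on $z$ pointwise. We consider this \emph{local} theory at small strains,
for slow loading, and with a positive residual stiffness. Restricting $z$ to the
values $0$ and $1$ gives the brittle damage model of Francfort and Marigo
\cite{FM}.

The difficulty is softening. Fine mixtures of sound and damaged material lower
the energy, so incremental minimisation problems generally have no solutions
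\cite{FM}, and approximate solutions have no strong compactness. Existence
theory has taken two routes around this.

The first is to regularise the model. With a damage gradient in the stored
energy, there are globally stable energy-conserving (so-called energetic)
solutions \cite{MR06,TM}, vanishing-viscosity solutions \cite{KRZ}, and local
solutions \cite{Rou}. A recent account of regularisations, including limitation
of the damage rate, is given in \cite{NLS}.

The second is to enlarge the state space. Francfort and Garroni \cite{FG}
constructed a time-continuous evolution of a volume fraction and a homogenised
elasticity tensor; see also \cite{Bab}. Garroni and Larsen \cite{GL} refined this
notion by working with the sequences of sets that generate the homogenised
tensors, and related it to a strain threshold. Fiaschi, Knees and Stefanelli
\cite{FKS} obtained Young-measure solutions. These are the existence results
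closest to ours. None of them produces an ordinary damage field solving the
original equations.

Failure of global minimisation does not decide whether those equations can be
solved. Their weak formulation is the notion of a \emph{local solution}
\cite{TZ,Mie,Rou}, which requires equilibrium, the pointwise damage threshold, and an
energy inequality on each time interval. To our knowledge, existence of such
solutions for softening damage without a gradient, in two or more dimensions and
for general data, has remained open.

The aim of this article is to prove it. Section~\ref{s:model} formulates the
model and the softening condition. Section~\ref{s:local} defines local solutions
and shows that, under this condition, global stability implies the pointwise
threshold with a strict margin. Section~\ref{s:disc} uses such a margin, however
small, in a time discretisation whose activation threshold increases slightly
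with the dyadic level of the time instant. We show that the discrete solutions
can be selected so as to converge \emph{strongly}. This gives
Theorem~\ref{t:main}, on evolutions that are globally stable for the toughness
$(1+\eps)k$. Section~\ref{s:appl} deduces existence of exact local solutions
(Theorem~\ref{t:local}), treats energy conservation, and shows that $\eps>0$ is
necessary in Theorem~\ref{t:main}.

The selection uses a series of small penalties, as in the variational principle
of Borwein and Preiss \cite{BP}, followed by Ekeland's principle \cite{Eke}. As in
\cite{FG,GL}, we use H-convergence \cite{MT,FMu,All}. Here it serves only to
prove compactness, and no homogenised quantity appears in the solution.

\section{Quasistatic local damage model}\label{s:model}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain, and let
$\Gamma_{\rm D}\subset\partial\Omega$ be nonempty and relatively open. Put
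$V=\{v\in H^1(\Omega;\R^d):v=0\text{ on }\Gamma_{\rm D}\}$ and
$e(v)=\frac12(\nabla v+\nabla v^\top)$. The load $\ell=(f,g)$ consists of a force
$f(t)\in V^*$ and an extension $g(t)\in H^1(\Omega;\R^d)$ of the prescribed
boundary displacement. The total displacement is $u+g$ with $u\in V$. The
\emph{stored energy} and the \emph{dissipation potential} are
\begin{subequations}\label{ER}
\begin{align}
\cE(t,u,z)&=\int_\Omega\tfrac12\bC(x,z)e(u{+}g(t)){:}e(u{+}g(t))\dd x
-\langle f(t),u\rangle&&\text{if }0\le z\le1,\\
\cR(\dot z)&=\int_\Omega k(x)\dot z\dd x&&\text{if }\dot z\ge0,
\end{align}
\end{subequations}
and both are $+\infty$ otherwise. The evolution on $[0,T]$ is governed by
\begin{equation}\label{system}
\partial_u\cE(t,u,z)=0,\qquad
\partial\cR(\dot z)+\partial_z\cE(t,u,z)\ni0,\qquad z(0)=z_0.
\end{equation}

Elasticity tensors are symmetric linear maps on $\R^{d\times d}_{\rm sym}$,
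ordered as quadratic forms, and $\bI$ is the identity. We usually omit the
argument $x$. Throughout, $\bC$ is measurable in $x$ and, for some positive constants
$\alpha,\beta,L,k_*$,
\begin{subequations}\label{ass}
\begin{align}
&\alpha\bI\le\bC(z)\le\beta\bI,\qquad
0\le\bC(z)-\bC(z')\le L(z'{-}z)\bI\quad\text{for }0\le z\le z'\le1,\\
&k\in L^\infty(\Omega),\qquad k\ge k_*,\\
&\ell\in W^{1,1}\big(0,T;V^*\times H^1(\Omega;\R^d)\big).
\end{align}
\end{subequations}

To express softening, put $\bD=\bC(0)-\bC(1)$ and
$\va\odot\vn=\frac12(\va\otimes\vn+\vn\otimes\va)$. The energy released per unit
volume by an optimally oriented thin damaged layer, placed in a strain $e$, is
\begin{equation}\label{Psi}
\Psi(x,e)=\tfrac12\bD e{:}e+\max_{\va\in\R^d,\ |\vn|=1}
\Big(\bD e{:}(\va\odot\vn)-\tfrac12\bC(1)(\va\odot\vn){:}(\va\odot\vn)\Big).
\end{equation}
Our \emph{softening condition} is that, for some $\rho\in(0,1)$,
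\begin{equation}\label{soft}
\tfrac12\big(\bC(0)-\bC(z)\big)e{:}e\le\rho\,z\,\Psi(x,e)
\quad\text{for a.a.\ }x,\text{ all }z\in[0,1]\text{ and all }e.
\end{equation}
It is not assumed in Section~\ref{s:disc}.

\begin{remark}[Laws satisfying the softening condition]\label{r:laws}
Suppose that $\bD\ge\kappa\bI$ with $\kappa>0$, and that $\bC(1)\le\beta_1\bI$.
For $\tau=\bD e$, choose a unit vector $\vn$ with $|\tau\vn|^2\ge|\tau|^2/d$, and
take $\va=\tau\vn/\beta_1$. Since $|\tau|^2\ge\kappa\,\bD e{:}e$, we obtain
\[
\Psi(x,e)\ge\tfrac12\Big(1+\frac{\kappa}{d\beta_1}\Big)\bD e{:}e .
\]
Thus the affine law $\bC(z)=(1-z)\bC(0)+z\bC(1)$ always satisfies \eqref{soft},
with no restriction on contrast, anisotropy or heterogeneity. An arbitrary law
satisfies it if $L/\kappa<1+\kappa/(d\beta_1)$, that is, if the residual stiffness
is small enough. An example is $\bC(z)=(\eta+(1-z)^2)\bC_*$ with a fixed positive
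definite $\bC_*$ and small $\eta>0$.
\end{remark}

\section{Local solutions}\label{s:local}

Solutions of \eqref{system} may jump in time. We use the following standard weak
formulation; see \cite{Rou,MR15} for its relation to other concepts.

\begin{definition}[Local solutions]\label{d:local}
A pair $(u,z):[0,T]\to V\times L^1(\Omega;[0,1])$, with $u$ bounded and measurable
and $z$ nondecreasing, is a local solution of \eqref{system} if $z(0)=z_0$ and
\begin{subequations}\label{LS}
\begin{align}
&\partial_u\cE(t,u(t),z(t))=0\quad\text{for all }t\in[0,T],\label{LSa}\\
&\cE(t,u(t),z(t))\le\cE(t,u(t),\tilde z)+\cR(\tilde z-z(t))
\quad\text{for all }t\in(0,T],\ \tilde z\in L^1(\Omega),\label{LSb}\\
&\cE(t_2,u(t_2),z(t_2))+\cR(z(t_2)-z(t_1))
\le\cE(t_1,u(t_1),z(t_1))+\int_{t_1}^{t_2}\!\partial_t\cE(t,u,z)\dd t,\label{LSc}
\end{align}
\end{subequations}
the last inequality holding for all $0\le t_1\le t_2\le T$.
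\end{definition}

The semistability \eqref{LSb} is a pointwise condition. For the affine law it is
the usual damage threshold $\frac12\bD e(u{+}g){:}e(u{+}g)\le k$ on $\{z<1\}$.

It is convenient to eliminate $u$. Fix a closed set $Z\subset[0,1]$ of permitted
damage values, the main cases being $\{0,1\}$ and $[0,1]$. The space
$\cZ=L^1(\Omega;Z)$ is complete for the distance given by
\[
\|z\|_k=\int_\Omega k|z|\dd x .
\]
Its diameter is at most $K=\int_\Omega k\dd x$, and it is closed under the
pointwise maximum $\vee$. By Korn's inequality, $\cE(t,\cdot,z)$ has a unique
minimiser $u(t,z)$. Put
\[
\cI(t,z)=\cE(t,u(t,z),z),\qquad \cP(t,z)=\partial_t\cE(t,u(t,z),z).
\]
The minimiser is linear in $\ell(t)$, and $\cI(t,z)$ is a quadratic form in
$\ell(t)$. Both are bounded uniformly in $z$. Moreover, $\cI$ is nonincreasing in
$z$, $\partial_t\cI=\cP$, and $|\cP(t,z)|\le C\|\dot\ell(t)\|$. For $b\ge1$, we
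call $z\in\cZ$ \emph{$b$-stable at time $t$} if
\begin{equation}\label{stable}
\cI(t,z)-\cI(t,\tilde z)\le b\,\|\tilde z-z\|_k
\qquad\text{for all }\tilde z\in\cZ,\ \tilde z\ge z.
\end{equation}
This is global stability for the toughness $bk$.

We also write $u(t,\bA)$ and $\cI(t,\bA)$ when $\bC(z)$ is replaced by a
measurable tensor field $\bA$ with $\alpha\bI\le\bA\le\beta\bI$. We need the
following classical properties of H-convergence in this class; see
\cite[Chap.~1]{All} and \cite{MT,FMu}.
\begin{itemize}
\item[(H1)] Every sequence has an H-convergent subsequence, with limit in the same class.
\item[(H2)] If two H-convergent sequences coincide on an open set, so do their limits.
\item[(H3)] H-limits preserve order. If $\bA_j$ H-converges to $\bA$, then
$\bA\le\lim\bA_j$ and $\bA^{-1}\le\lim\bA_j^{-1}$, whenever these weak* limits exist.
\item[(H4)] If $\bA_j$ H-converges to $\bA$, then
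$u(t,\bA_j)\rightharpoonup u(t,\bA)$ in $V$, and the stresses converge weakly in $L^2$.
\end{itemize}
In (H4), also $\cI(t,\bA_j)\to\cI(t,\bA)$, because
$2\cI=\int_\Omega\bA e(u{+}g){:}e(g)\dd x-\langle f,u\rangle$.

A \emph{dyadic set} is the intersection of $\Omega$ with a finite union of dyadic
cubes. We denote by $[w,w']_B$ the function equal to $w$ on $B$ and to $w'$ on
$\Omega\setminus B$. By (H1) and (H2), gluing tensor fields along a fixed dyadic
set in this way commutes with H-limits.

\begin{lemma}[Continuity]\label{l:cont}
The maps $u(\cdot,\cdot)$ and $\cI$ are continuous on $[0,T]\times\cZ$, and
$\cP(t,\cdot)$ is continuous for a.a.\ $t$. The set of $b$-stable pairs $(t,z)$ is
closed. For each $t$, the function $\cI(t,\cdot)$ is uniformly continuous on $\cZ$.
\end{lemma}

\begin{proof}
Subtracting the equilibrium equations gives
\[
\alpha\|e(u(t,z')-u(t,z))\|_{L^2}\le
\|(\bC(z')-\bC(z))e(u(t,z)+g(t))\|_{L^2}.
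\]
The first assertions follow by dominated convergence and linearity in the load.
For closedness, if $(t_j,z_j)\to(t,z)$ and $\tilde z\ge z$, test the stability of
$z_j$ by $\tilde z\vee z_j$.

If uniform continuity fails, there are $z_j,z_j'$ with $\|z_j-z_j'\|_k\to0$ and
$\cI(t,z_j')\ge\cI(t,z_j)+c$ for some $c>0$. We may assume that
$u_j=u(t,z_j)\rightharpoonup u$. The decomposition lemma \cite[Lemma~1.2]{FMP}
provides, along a subsequence, $w_j\in H^1$ such that $|\nabla w_j|^2$ is
equi-integrable and $(w_j,\nabla w_j)=(u_j,\nabla u_j)$ outside sets of measure
tending to zero. By the Poincar\'e inequality and Rellich's theorem, $w_j\to u$ in
$L^2$. Choose $\varphi_j\in C_c^\infty(\Omega;[0,1])$ with $|\{\varphi_j<1\}|\to0$
so slowly that $\|\nabla\varphi_j\|_{L^\infty}\|w_j-u\|_{L^2}\to0$. Then
$v_j=u+\varphi_j(w_j-u)\in V$ has the same two properties as $w_j$, and
$v_j\rightharpoonup u$. Hence
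\[
\cI(t,z_j')\le\cE(t,v_j,z_j')=\cE(t,v_j,z_j)+o(1)\le\cI(t,z_j)+o(1),
\]
a contradiction.
\end{proof}

The link between stability and the pointwise threshold is the familiar test by a
thin inclusion; compare \cite{GL} for the scalar case.

\begin{lemma}[Thin-layer test]\label{l:layer}
Let $Z=\{0,1\}$ and let $z$ be $b$-stable at time $t$. Then
$e=e(u(t,z)+g(t))$ satisfies $\Psi(x,e(x))\le bk(x)$ a.e.\ on $\{z=0\}$.
\end{lemma}

\begin{proof}
For $S\subset\Omega$, $\tilde z=z\vee1_S$ and $v\in H_0^1(\Omega;\R^d)$, use
$u(t,z)+v$ as a competitor for $\cI(t,\tilde z)$. Stability and equilibrium give
\begin{equation}\label{layer}
\int_{S\cap\{z=0\}}\big(\tfrac12\bD e{:}e+\bD e{:}e(v)-bk\big)\dd x
\le\int_\Omega\tfrac12\bC(\tilde z)e(v){:}e(v)\dd x.
\end{equation}
Let $x_0$, with $z(x_0)=0$, be an $L^2$-Lebesgue point of $z,k,\bC(0),\bC(1)$ and $e$.
Fix $\va$ and $\vn$, and write $x=x_0+r(y+s\vn)$ with $y\perp\vn$. For
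$0<h<\frac12$, take
\[
S=\{|y|<1,\ |s|<h\},\qquad v(x)=r\,\psi(y)\gamma_h(s)\,\va .
\]
Here $0\le\psi\le1$ is smooth with compact support in $\{|y|<1\}$. The function
$\gamma_h$ is odd and continuous, equals $s$ on $[0,h]$, is affine on $[h,1]$,
and vanishes for $s\ge1$. For fixed $\psi$, we have
$e(v)=1_S\,\psi\,\va\odot\vn+O(h)$ on a support of volume $O(r^d)$, while $|S|$
is a constant multiple of $hr^d$. Divide \eqref{layer} by $|S|$ and let $r\to0$,
then $h\to0$, and then $\psi\uparrow1$. Maximising over $\va,\vn$ gives the claim.
\end{proof}

\section{Multilevel time discretisation, its stability and convergence}\label{s:disc}

Fix $\eps\in(0,1]$ and $z_0\in\cZ$. We take a constant multiple of
$t+\int_0^t\|\dot\ell\|\dd r$ as a new time variable, so that $T=1$ and $\ell$ is
Lipschitz. The conclusions of Theorem~\ref{t:main} below are invariant under this
change. The constants $C,c>0$ depend only on the data in Section~\ref{s:model}.

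Let $\Pi_n=\{i2^{-n}:0\le i\le2^n\}$ and $\Pi=\bigcup_{n\ge0}\Pi_n$. The
\emph{level} $n(t)$ of $t\in\Pi$ is the least $n$ with $t\in\Pi_n$. Define
\[
c_n=1+\eps-\frac{\eps}{n+2},\qquad \delta_n=\frac{\eps}{4(n+2)(n+3)},\qquad
a_n=c_n-\delta_n,\qquad b_n=c_n+\delta_n .
\]
Since $c_{n+1}-c_n=4\delta_n$, we have
\begin{equation}\label{gaps}
1<a_0<b_0<a_1<b_1<\dots<1+\eps,\qquad
\sqrt{a_{n+1}}-\sqrt{b_n}\ge\delta_n/2 .
\end{equation}

\begin{definition}[Discrete evolutions]\label{d:disc}
A discrete evolution of depth $N$ is a nondecreasing right-continuous step function
$z:[0,1]\to\cZ$, with jumps only in $\Pi_N$ and with $z(0-):=z_0$, such that for each
$t\in\Pi_N$
\begin{subequations}\label{disc}
\begin{align}
&z(t)\text{ is $b_{n(t)}$-stable at time }t,\label{discS}\\
&\cI(t,\tilde z)-\cI(t,z(t))\ge a_{n(t)}\|z(t)-\tilde z\|_k
\quad\text{for all }\tilde z\in\cZ,\ z(t-)\le\tilde z\le z(t).\label{discN}
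\end{align}
\end{subequations}
\end{definition}

Condition \eqref{discN} says that every part of a jump releases enough energy to
pay for itself. It holds trivially at the times in $\Pi\setminus\Pi_N$. The gaps in
\eqref{gaps} force jumps of high level to be small.

\begin{proposition}[Stability of the discretisation]\label{p:apriori}
Let $z$ be a discrete evolution of any depth. Let $n\ge0$,
$s\in\Pi_n\setminus\{1\}$, $s'=s+2^{-n}$, and $r_n=2^{-n}/\delta_n$. Then
\begin{subequations}\label{apriori}
\begin{align}
&\|z(s'-)-z(s)\|_k\le Cr_n^2,\label{mass}\\
&\|u(t,z(t))-u(s,z(s))\|_{H^1}\le Cr_n\qquad\text{for }t\in[s,s').\label{strain}
\end{align}
\end{subequations}
\end{proposition}

\begin{proof}
If $n$ is at least the depth, then $z$ is constant on $[s,s')$ and both claims are
immediate. Otherwise, $z(s)$ is $b_n$-stable at $s$. Let $t_i$ be the jump times in
$(s,s')$. All have level at least $n+1$. Let $q_i(\ell)$ be the minimal energy of
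$z(t_i-)$ minus that of $z(t_i)$, both under the load $\ell$. Each $q_i$ is a
nonnegative quadratic form, and telescoping gives $\sum_iq_i(\ell)\le C\|\ell\|^2$.
For $m=\|z(s'-)-z(s)\|_k$, conditions \eqref{disc} yield
\[
a_{n+1}m\le\sum_iq_i(\ell(t_i)),\qquad \sum_iq_i(\ell(s))\le b_nm.
\]
Since $\sqrt{q_i}$ is a seminorm,
$\sqrt{q_i(\ell(t_i))}\le\sqrt{q_i(\ell(s))}+\int_s^{s'}\sqrt{q_i(\dot\ell(r))}\dd r$.
By Minkowski's inequality,
\[
\sqrt{a_{n+1}m}\le\sqrt{b_nm}+\int_s^{s'}\Big(\sum_iq_i(\dot\ell(r))\Big)^{1/2}\dd r
\le\sqrt{b_nm}+C2^{-n}.
\]
Together with \eqref{gaps}, this proves \eqref{mass}. Next, for $t\in[s,s')$,
\begin{align*}
\tfrac\alpha2\|e(u(s,z(s))-u(s,z(t)))\|_{L^2}^2
&\le\cE(s,u(s,z(s)),z(t))-\cI(s,z(t))\\
&\le\cI(s,z(s))-\cI(s,z(t))\le b_nm.
\end{align*}
Korn's inequality and the Lipschitz continuity of $\ell$ give \eqref{strain}.
\end{proof}

These estimates do not yet give spatial compactness. A small amount of finely
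distributed damage might be amplified by later jumps. We control this by
allowing an exceptional region. A \emph{pattern} is a pair $p=(B,y)$ of a dyadic
set $B$ and a function $y\in\cZ$. We put
\[
d_p(z)=\int_{\Omega\setminus B}k|z-y|\dd x .
\]
The next proposition shows that all the jumps between two neighbouring points of
$\Pi_n$ increase this error by at most a fixed factor, after a small enlargement of
$B$. The size of the enlargement does not depend on the error.

\begin{proposition}[Confinement of fine-level jumps]\label{p:confine}
There are numbers $\zeta_n\to0$ with the following property. Let
$s\in\Pi_n\setminus\{1\}$ and $s'=s+2^{-n}$, let $(B,y)$ be a pattern, and let
$\eta>0$. There is a finite family of dyadic sets $B'$, with
$|B'|\le|B|+2^{-n}\zeta_n$, such that every discrete evolution of depth at least
$n$ with $d_{(B,y)}(z(s))\le\eta$ satisfies
\[
d_{(B',y)}(z(s'-))\le3\eta
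\]
for some member $B'$ of the family.
\end{proposition}

\begin{proof}
We take $\zeta_n=C_*2^{-n}\delta_n^{-4}$, with $C_*$ fixed in Step~4. Enumerate
the dyadic sets of measure at most $|B|+2^{-n}\zeta_n$ as $B_1,B_2,\dots$. If the
assertion fails, there are discrete evolutions $z_j$ of depth at least $n$ with
\begin{equation}\label{contra}
d_{(B,y)}(z_j(s))\le\eta,\qquad d_{(B_i,y)}(z_j(s'-))>3\eta\quad\text{for }i\le j.
\end{equation}

\emph{Step 1: limits.} Put $J=\Pi\cap(s,s')$. Along a diagonal subsequence,
$\bC(z_j(t))$ and $\bC(z_j(t-))$ H-converge to fields $\bA_t$ and $\bA_t^-$ for all
$t\in\Pi$. We may also assume that, weakly* in $L^\infty(\Omega)$,
\[
|z_j(s)-y|\rightharpoonup\nu,\qquad z_j(s'-)-z_j(s)\rightharpoonup\mu,\qquad
z_j(t)-z_j(t-)\rightharpoonup\mu_t\quad(t\in J).
\]
By \eqref{mass}, the jumps at times outside $\Pi_m$ have total norm at most
$C2^mr_m^2$, which tends to zero uniformly in $j$. Therefore
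$\mu=\sum_{t\in J}\mu_t$. Set
\[
\bB_t=\bA_t^--\bA_t,\qquad\bB=\bA_s-\bA_{s'}^-,\qquad e_t=e(u(t,\bA_t)+g(t)).
\]
Order preservation gives $\bB_t\ge0$ and $\sum_{t\in J}\bB_t\le\bB$. The two
bounds in (H3) give
\[
\bA_s\le\bC(y)+L\nu\bI,\qquad
(\bA_{s'}^-)^{-1}\le\bC(y)^{-1}+L\alpha^{-2}(\nu+\mu)\bI .
\]
Using $(X^{-1}+\lambda\bI)^{-1}\ge X-\lambda X^2$ for $X>0$ and $\lambda\ge0$, we conclude that
\begin{equation}\label{trace}
\operatorname{tr}\bB\le C(\nu+\mu)\quad\text{a.e.}
\end{equation}

\emph{Step 2: pointwise energy inequalities.} Let $Q\subset\Omega$ be a dyadic
cube. Test \eqref{discS} at time $s$ by $[z_j(s'-),z_j(s)]_Q$ and pass to the
limit. Using $u(s,\bA_s)$ as a competitor, we get
\[
\int_Q\tfrac12\bB e_s{:}e_s\dd x\le\cI(s,\bA_s)-\cI(s,\bA_s-1_Q\bB)
\le b_n\int_Qk\mu\dd x .
\]
Similarly, test \eqref{discN} at $t\in J$ by $[z_j(t-),z_j(t)]_Q$. Using
$u(t,\bA_t)$ as a competitor, we get
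\[
a_{n+1}\int_Qk\mu_t\dd x\le\cI(t,\bA_t+1_Q\bB_t)-\cI(t,\bA_t)
\le\int_Q\tfrac12\bB_te_t{:}e_t\dd x .
\]
As $Q$ is arbitrary and $J$ is countable, a.e.\ in $\Omega$ we have
\[
\bB e_s{:}e_s\le2b_nk\mu,\qquad 2a_{n+1}k\mu\le\sum_{t\in J}\bB_te_t{:}e_t .
\]
Put $\omega(x)=\sup_{t\in J}|e_t(x)-e_s(x)|$. Minkowski's inequality yields
\[
\sqrt{2a_{n+1}k\mu}\le\sqrt{2b_nk\mu}+\omega\sqrt{\operatorname{tr}\bB}.
\]
By \eqref{gaps} and \eqref{trace}, $\delta_n^2\mu\le C\omega^2(\nu+\mu)$. Hence,
for a sufficiently small constant $c$,
\begin{equation}\label{munu}
\mu\le\nu\quad\text{a.e.\ outside }G:=\{\omega>c\delta_n\}.
\end{equation}

\emph{Step 3: the measure of $G$.} We use dyadic chaining. The points
$2^{-m}\lfloor2^mt\rfloor$, $m\ge n$, join $s$ to any $t\in J$. Thus
\[
\omega\le\sum_{m\ge n}\Big(\sum_{r\in\Pi_m\cap[s,s')}
|e_{r+2^{-m-1}}-e_r|^2\Big)^{1/2}.
\]
By \eqref{strain}, (H4) and weak lower semicontinuity, each difference in the inner
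sum has $L^2$ norm at most $Cr_m$. Since $\delta_n/\delta_m\le(1+m-n)^2$,
\[
\|\omega\|_{L^2}\le C\sum_{m\ge n}2^{(m-n)/2}r_m\le Cr_n,
\qquad\text{so}\qquad|G|\le C4^{-n}\delta_n^{-4}.
\]

\emph{Step 4: conclusion.} Choose $C_*$ larger than the last constant, which depends
only on the data. Then $|G|<2^{-n}\zeta_n$. There is consequently a dyadic set $G'$
with $|G'|\le2^{-n}\zeta_n$ and $\int_{G\setminus G'}k\dd x<\eta/2$. The set
$B'=B\cup G'$ is one of the $B_i$. By \eqref{munu} and $\nu+\mu\le2$,
\[
\limsup_{j\to\infty}d_{(B',y)}(z_j(s'-))\le\int_{\Omega\setminus B'}k(\nu+\mu)\dd x
\le2\int_{\Omega\setminus B}k\nu\dd x+2\int_{G\setminus G'}k\dd x<3\eta .
\]
This contradicts \eqref{contra}.
\end{proof}

At the points of $\Pi_n$ themselves, we use our freedom to choose the jump. If the
old state is close to a pattern, an almost optimal new state can be found close to
one of finitely many patterns, with the same exceptional set.

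\begin{proposition}[Finitely many patterns suffice]\label{p:select}
For $t\in[0,1]$ and $\sigma>0$, there is $\eta=\eta(t,\sigma)\in(0,\sigma]$ with the
following property. Let $(B,y)$ be a pattern, and let
\[
F(w)=\cI(t,w)+\int_\Omega\phi(x,w(x))\dd x,
\]
where $\phi$ is bounded, measurable in $x$, and $2k(x)$-Lipschitz in its second
argument. There is a finite set $Y\subset\cZ$ such that, whenever $z\le z'$ in
$\cZ$ and $d_{(B,y)}(z)\le\eta$, there are $\hat y\in Y$ and $\hat z\in\cZ$ with
\[
\hat z\ge z,\qquad F(\hat z)\le F(z')+\sigma,\qquad d_{(B,\hat y)}(\hat z)\le\sigma .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{l:cont}, we can choose $\eta\le\sigma$, independently of $\phi$ and
of the pattern, so that
\begin{equation}\label{uc}
\|w-w'\|_k\le\eta\quad\Longrightarrow\quad|F(w)-F(w')|\le\sigma/3 .
\end{equation}
Let $W=\{w\in\cZ:w\ge y\text{ on }\Omega\setminus B\}$. We claim that there is a
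finite set $Y\subset W$ such that each $w\in W$ admits $\hat y\in Y$ with
\begin{equation}\label{net}
|F([w,\hat y]_B)-F(w)|\le\sigma/3 .
\end{equation}
Otherwise, we can choose $w_j\in W$ recursively so that
$|F([w_j,w_i]_B)-F(w_j)|>\sigma/3$ for all $i<j$. This property passes to
subsequences. We may thus assume that $\bC(w_j)$ H-converges and that the numbers
$\int_{\Omega\setminus B}\phi(x,w_j)\dd x$ converge. By gluing,
$\bC([w_j,w_{j-1}]_B)$ has the same H-limit as $\bC(w_j)$. Hence
$F([w_j,w_{j-1}]_B)-F(w_j)\to0$, a contradiction.

Given $z\le z'$ as in the statement, put $w=[z',z'\vee y]_B\in W$. Then
\[
\|w-z'\|_k\le\int_{\Omega\setminus B}k(y-z)^+\dd x\le\eta .
\]
Choose $\hat y$ by \eqref{net}, and put $\hat z=[z',\hat y\vee z]_B\ge z$. Since
$\hat y\ge y$ outside $B$,
\[
\|\hat z-[w,\hat y]_B\|_k=d_{(B,\hat y)}(\hat z)
\le\int_{\Omega\setminus B}k(z-y)^+\dd x\le\eta .
\]
Now apply \eqref{uc} twice and \eqref{net} once.
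\end{proof}

We next enforce these choices at all levels simultaneously, by adding a rapidly
decreasing series of penalties to the incremental functional.

\begin{proposition}[A compact family of discrete evolutions]\label{p:compact}
There are discrete evolutions $z_N$ of depth $N$, for $N=0,1,\dots$, such that
$\{z_N(t):N\ge0\}$ is relatively compact in $\cZ$ for every $t\in\Pi$.
\end{proposition}

\begin{proof}
\emph{Step 1: the penalties.} By induction on $n$, we define numbers $\lambda_n>0$
and, for each $t\in\Pi_n$, a finite set $P_n(t)$ of patterns and a map
$p_n(t,\cdot):\cZ\to P_n(t)$. None of these will depend on $N$. They determine,
for $n\ge n(t)-1$,
\begin{equation}\label{Fn}
F_n^{t,z}(w)=\cI(t,w)+c_{n(t)}\!\int_\Omega kw\dd x
+\sum_{m=n(t)}^n\lambda_m\,d_{p_m(t,z)}(w),\qquad
M_n^{t,z}=\inf_{w\in\cZ,\ w\ge z}F_n^{t,z}(w).
\end{equation}
The sum is empty for $n=n(t)-1$. We start with $\lambda_0=\delta_0/2$ and will keep
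$\lambda_n\le\delta_n/2$ and $\lambda_{n+1}\le\lambda_n/2$. Thus
\begin{equation}\label{sumlambda}
\sum_{m\ge n}\lambda_m\le\delta_n,
\end{equation}
and each functional in \eqref{Fn} has the form required in
Proposition~\ref{p:select}.

Suppose that $\lambda_n$ and all objects of index less than $n$ are defined. Write
$t_i=i2^{-n}$. First choose tolerances \emph{backwards} in time:
\[
\theta_{2^n}=2^{-n},\qquad\sigma_i=\lambda_n\theta_i/6,\qquad
\eta_i=\eta(t_i,\sigma_i),\qquad\theta_{i-1}=\eta_i/3 .
\]
This can be done before the patterns are known, because $\eta(t,\sigma)$ does not
depend on them. Note that $\theta_0\le\theta_i\le2^{-n}$ for all $0\le i\le2^n$.

Then choose patterns \emph{forwards} in time, starting from
$P_n^-(0)=\{(\emptyset,z_0)\}$. Suppose that a finite set $P_n^-(t_i)$ is given. As
$z$ ranges over $\cZ$, only finitely many functionals $F_{n-1}^{t_i,z}$ occur. Apply
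Proposition~\ref{p:select}, with $\sigma=\sigma_i$, to each of them and each
$(B,y)\in P_n^-(t_i)$. Let $P_n(t_i)$ consist of all the resulting patterns
$(B,\hat y)$. If $i<2^n$, apply Proposition~\ref{p:confine}, with $s=t_i$ and
$\eta=\theta_i$, to each member of $P_n(t_i)$. Let $P_n^-(t_{i+1})$ consist of all
the resulting patterns. Every exceptional set constructed in this way has measure at
most $\zeta_n$.

To define $p_n(t_i,z)$, suppose first that
\begin{equation}\label{close}
d_p(z)\le\eta_i\quad\text{for some }p\in P_n^-(t_i).
\end{equation}
Take $z'\ge z$ with $F_{n-1}^{t_i,z}(z')\le M_{n-1}^{t_i,z}+\sigma_i$, and let
$p_n(t_i,z)$ be the pattern $(B,\hat y)$ supplied by Proposition~\ref{p:select}.
The corresponding competitor $\hat z$ shows that
\begin{equation}\label{Mn}
M_n^{t_i,z}\le M_{n-1}^{t_i,z}+2\sigma_i+\lambda_n\sigma_i
\le M_{n-1}^{t_i,z}+\lambda_n\theta_i/2 .
\end{equation}
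If \eqref{close} fails, choose $p_n(t_i,z)\in P_n(t_i)$ arbitrarily. Finally, put
$\lambda_{n+1}=\min\{\lambda_n/2,\ \delta_{n+1}/2,\ \lambda_n\theta_0/(4K)\}$. This
completes the induction. It also ensures, for the tolerances of stage $n$, that
\begin{equation}\label{tail}
K\sum_{m>n}\lambda_m\le\lambda_n\theta_i/2\qquad\text{for all }0\le i\le 2^n.
\end{equation}

\emph{Step 2: the evolutions.} Fix $N$ and go through $t\in\Pi_N$ in increasing
order. Given $z=z_N(t-)$, the functional $F_N^{t,z}$ is continuous and bounded on
the complete metric space $\{w\in\cZ:w\ge z\}$. Ekeland's principle \cite{Eke}
provides $z_N(t)\ge z$ such that
\begin{equation}\label{ekeland}
F_N^{t,z}(z_N(t))\le F_N^{t,z}(w)+\lambda_{N+1}\|w-z_N(t)\|_k
\qquad\text{for all }w\in\cZ,\ w\ge z.
\end{equation}
Keep $z_N$ constant until the next grid point. Each $d_p$ is $1$-Lipschitz for
$\|\cdot\|_k$. Therefore \eqref{ekeland} and \eqref{sumlambda} imply
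\[
\cI(t,z_N(t))\le\cI(t,w)+c_{n(t)}\int_\Omega k(w-z_N(t))\dd x
+\delta_{n(t)}\|w-z_N(t)\|_k .
\]
Taking $w\ge z_N(t)$ gives \eqref{discS}, and taking $z\le w\le z_N(t)$ gives
\eqref{discN}. So $z_N$ is a discrete evolution of depth $N$.

\emph{Step 3: compactness.} Fix $n\le N$ and use the tolerances of stage $n$. We
prove by induction on $i$ that $z=z_N(t_i-)$ satisfies \eqref{close} and that
\begin{equation}\label{after}
d_{p_n(t_i,z)}(z_N(t_i))\le\theta_i .
\end{equation}
Condition \eqref{close} holds for $i=0$. Suppose that it holds for $i$, and omit the
superscripts $t_i,z$. Since $0\le d_p\le K$, the estimates \eqref{ekeland},
\eqref{tail} and \eqref{Mn} give
\[
M_{n-1}+\lambda_n\,d_{p_n(t_i,z)}(z_N(t_i))\le F_N(z_N(t_i))
\le M_n+K\!\sum_{m=n+1}^{N+1}\!\lambda_m\le M_{n-1}+\lambda_n\theta_i .
\]
This is \eqref{after}. If $i<2^n$, Proposition~\ref{p:confine} then gives
\eqref{close} for $i+1$, because $3\theta_i=\eta_{i+1}$.

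Consequently, for $t\in\Pi_n$, all the functions $z_N(t)$ with $N\ge n$ lie within
distance $2^{-n}+\|k\|_{L^\infty}\zeta_n$ of a fixed finite subset of $\cZ$. This
distance tends to zero as $n\to\infty$. Hence $\{z_N(t):N\ge0\}$ is totally bounded.
\end{proof}

\begin{theorem}[Convergence to an unrelaxed evolution]\label{t:main}
Let \eqref{ass} hold, let $Z\subset[0,1]$ be closed, and let $z_0\in\cZ$ be
$1$-stable at time $0$. For every $\eps\in(0,1]$, there is a nondecreasing
right-continuous map $z:[0,T]\to L^1(\Omega;Z)$, with $z(0)=z_0$, such that:
\begin{itemize}
\item[\rm(i)] $z(t)$ is $(1+\eps)$-stable at every time $t\in[0,T]$;
\item[\rm(ii)] for all $0\le t_1\le t_2\le T$,
\begin{equation}\label{twosided}
\begin{split}
\cR(z(t_2)-z(t_1))&\le\cI(t_1,z(t_1))-\cI(t_2,z(t_2))+\int_{t_1}^{t_2}\cP(t,z(t))\dd t\\
&\le(1+\eps)\,\cR(z(t_2)-z(t_1));
\end{split}
\end{equation}
\item[\rm(iii)] $\cI(t,z(t))+\cR(z(t)-\tilde z)\le\cI(t,\tilde z)$ for all
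$t\in(0,T]$ and all $\tilde z\in\cZ$ with $z(t-)\le\tilde z\le z(t)$.
\end{itemize}
It is the limit, strongly in $L^1(\Omega)$ and uniformly in time, of a subsequence
of the evolutions from Proposition~\ref{p:compact}.
\end{theorem}

\begin{proof}
Choose a diagonal subsequence along which $z_N(t)$ converges for all $t\in\Pi$. By
\eqref{mass}, $\|z_N(t)-z_N(2^{-n}\lfloor2^nt\rfloor)\|_k\le Cr_n^2$ for all $t$, $n$
and $N$. The subsequence therefore converges uniformly on $[0,1]$. Its limit $z$ is
$\cZ$-valued, nondecreasing and right-continuous. The $1$-stability of $z_0$,
condition \eqref{discN} and $a_0>1$ force $z_N(0)=z_0$.

By Lemma~\ref{l:cont}, property (i) passes to the limit at dyadic times, and then
extends to all times by right-continuity. For (iii), test \eqref{discN} by
$\min\{\tilde z\vee z_N(t-),z_N(t)\}$ and use uniform convergence. There are no
jumps outside $\Pi$.

Between jumps, $\cI(t,z_N(t))$ has derivative $\cP(t,z_N(t))$. At each jump it drops
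by at least $\cR(z_N(t)-z_N(t-))$, by \eqref{discN}. Thus $z_N$ satisfies the first
inequality in \eqref{twosided}. So does $z$, by Lemma~\ref{l:cont} and dominated
convergence.

The second inequality is the usual consequence of stability, cf.\ \cite{MR15}. For a
partition $(s_i)$ of $[t_1,t_2]$, test the stability of $z(s_{i-1})$ by $z(s_i)$.
This gives
\[
\cI(s_{i-1},z(s_{i-1}))-\cI(s_i,z(s_i))+\int_{s_{i-1}}^{s_i}\cP(t,z(s_i))\dd t
\le(1+\eps)\cR(z(s_i)-z(s_{i-1})).
\]
Sum over $i$ and let the mesh size tend to zero, using right-continuity and dominated
convergence.
\end{proof}

\section{Existence of local solutions and energy conservation}\label{s:appl}

Under the softening condition, the factor $1+\eps$ is absorbed by the margin in
\eqref{soft}. We obtain solutions of the original problem, with the prescribed
toughness $k$ in both \eqref{LSb} and \eqref{LSc}.

\begin{theorem}[Existence of local solutions]\label{t:local}
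Let \eqref{ass} and \eqref{soft} hold, and let $z_0$ be the characteristic function
of any measurable subset of $\Omega$, possibly empty. Then \eqref{system} has a local
solution in the sense of Definition~\ref{d:local}, with $z(t,x)\in\{0,1\}$ for all
$t$ and a.a.\ $x$. In particular, this holds for all the laws in
Remark~\ref{r:laws}.
\end{theorem}

\begin{proof}
Take $Z=\{0,1\}$ and $\eps\in(0,1]$ with $\rho(1+\eps)\le1$. Suppose first that
$z_0$ is $1$-stable at time $0$. Let $z$ be given by Theorem~\ref{t:main}, and put
$u(t)=u(t,z(t))$. This map is bounded and right-continuous, and \eqref{LSa} and
\eqref{LSc} hold. In \eqref{LSb}, only competitors with $z(t)\le\tilde z\le1$
matter. They equal $z(t)$ on $\{z(t)=1\}$. On $\{z(t)=0\}$, condition \eqref{soft}
and Lemma~\ref{l:layer} give, for $e=e(u(t)+g(t))$,
\[
\tfrac12(\bC(0)-\bC(\tilde z))e{:}e\le\rho\,\tilde z\,\Psi(x,e)
\le\rho(1+\eps)k\tilde z\le k\tilde z .
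\]
Integration proves \eqref{LSb}.

For general $z_0$, apply Ekeland's principle to $\cI(0,\cdot)$ on
$\{w\in\cZ:w\ge z_0\}$, starting from $z_0$. It gives a $1$-stable state
$z_0^+\ge z_0$ with $\cI(0,z_0^+)+\cR(z_0^+-z_0)\le\cI(0,z_0)$. Take the solution
starting from $z_0^+$, and redefine its value at $t=0$ as $(u(0,z_0),z_0)$. All the
conditions \eqref{LS} are preserved.
\end{proof}

For a stable initial state, \eqref{twosided} bounds the defect in \eqref{LSc} by
$\eps$ times the dissipation, on every time interval. In two situations the defect
can be removed altogether.

\begin{proposition}[Energy conservation]\label{p:equality}
Let \eqref{ass} hold and let $\eps\in(0,1]$.
\begin{itemize}
\item[\rm(i)] Suppose that $\ell(t)=h(t)\ell_*$ with $h\in W^{1,1}(0,T)$ and
$h(0)=0$. For any closed $Z\subset[0,1]$ and any $z_0\in\cZ$, there is a nondecreasing
$z:[0,T]\to\cZ$, with $z(0)=z_0$, that is $(1+\eps)$-stable at all times and
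satisfies \eqref{LSc} with equality, where $u(t)=u(t,z(t))$. For such loads, the
solution in Theorem~\ref{t:local} can therefore be chosen to conserve energy.
\item[\rm(ii)] Suppose that \eqref{soft} holds, $Z=\{0,1\}$, and $z_0$ is $1$-stable at
time $0$. For an arbitrary load, there is a measurable toughness $\tilde k$ with
$k\le\tilde k\le(1+\eps)k$ for which \eqref{system} has a $\{0,1\}$-valued local
solution satisfying \eqref{LSc} with equality.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Write $\cI(t,w)=h(t)^2J(w)$, where $J$ is nonincreasing, and assume that
$S=\max|h|>0$. Apply Theorem~\ref{t:main} to the load $s\ell_*$, $s\in[0,S]$, and
call the resulting evolution $y$. This is allowed because every state is stable at
zero load. The set $\mathcal K$ of values and left limits of $y$ is compact and
totally ordered. For $\xi\in[0,S^2]$, choose a minimiser $Y(\xi)$ in
\[
\psi(\xi)=\min_{w\in\mathcal K}\Big(\xi J(w)+\int_\Omega kw\dd x\Big).
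\]
Then $Y(0)=z_0$, and $Y$ is nondecreasing. Indeed, suppose that $\xi<\xi'$ and
$Y(\xi')\le Y(\xi)$, with $Y(\xi')\ne Y(\xi)$. Minimality at $\xi$ gives
$\xi(J(Y(\xi'))-J(Y(\xi)))\ge\|Y(\xi)-Y(\xi')\|_k>0$, which contradicts minimality
at $\xi'$. Define
\[
m(t)=\max_{r\le t}h(r)^2,\qquad z(t)=Y(m(t)),\qquad j(t)=J(z(t)).
\]

To prove stability, let $w=Y(\xi)$ and $s_*=\sup\{s:y(s)\le w\}$. Then $w$ equals
$y(s_*)$ or $y(s_*-)$. It is thus $(1+\eps)$-stable at the load $s_*\ell_*$, and hence
at every load $s\ell_*$ with $|s|\le s_*$. For $s\in(s_*,S]$, we have $y(s)\ge w$ and
$y(s)\ne w$. The energy inequality starting from $w$ gives
\[
s^2J(y(s))+\|y(s)-w\|_k\le s_*^2J(w)+\int_{s_*}^s2rJ(y(r))\dd r\le s^2J(w).
\]
If $s^2<\xi$, this contradicts the minimality of $w$. Therefore $\xi\le s_*^2$. Since
$h^2\le m$, the state $z(t)$ is $(1+\eps)$-stable at time $t$.

For the energy, write $\cI(t,z(t))+\int_\Omega kz(t)\dd x=\psi(m)+(h^2-m)j$. The
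function $\psi$ is concave and Lipschitz, with $\psi'=J\circ Y$ a.e., and $m$ is
absolutely continuous and nondecreasing. So the increments of $\psi(m)$ equal
$\int j\dd m$. The monotone function $j$ is constant on each component of
$\{h^2<m\}$, so the increments of $(h^2-m)j$ equal $\int j\dd(h^2-m)$. Their sum is
$\int j\dd(h^2)=\int\cP\dd t$, as required. The last assertion of (i) follows as in
the proof of Theorem~\ref{t:local}.

(ii) Decrease $\eps$ so that $\rho(1+\eps)\le1$, and take the solution constructed
in Theorem~\ref{t:local}. By monotonicity and right-continuity,
$z(t)=1_{\{\vartheta\le t\}}$ for a measurable $\vartheta:\Omega\to[0,\infty]$. The
left and middle terms in \eqref{twosided} are the values on $(t_1,t_2]$ of two finite
measures on $(0,T]$. The first is the image of $k\dd x$ under $\vartheta$. By
\eqref{twosided}, the second has a Borel density $\varphi$ with respect to the first, with
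$1\le\varphi\le1+\eps$. Put $\tilde k=\varphi(\vartheta)k$ on
$\{0<\vartheta\le T\}$, and $\tilde k=k$ elsewhere. Then \eqref{LSc} becomes an
equality, and \eqref{LSb} persists because $\tilde k\ge k$.
\end{proof}

Finally, we show that Theorem~\ref{t:main} and Proposition~\ref{p:equality}(i) fail
for $\eps=0$. The obstruction is the lamination known from the incremental problem
\cite{FM}. The argument below excludes time-continuous evolutions however they are
constructed.

\begin{proposition}[The factor $1+\eps$ cannot be replaced by $1$]\label{p:sharp}
Let $|\Omega|=1$, $\Gamma_{\rm D}=\partial\Omega$, $Z=\{0,1\}$,
$\bC(z)=(2-z)\bI$, $k=1$, $f=0$, $g(t,x)=(tx_1,0,\dots,0)$ and $T=3/2$. There is no
nondecreasing $z:[0,T]\to\cZ$ with $z(0)=0$ that is $1$-stable at all times and
satisfies the first inequality in \eqref{twosided} on $[0,T]$.
\end{proposition}

\begin{proof}
Suppose that such a $z$ exists. At a time $t>0$, put $D=\{z(t)=1\}$, $e=e(u+g)$,
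$\sigma=(2-z)e$ and $\bar\sigma=\int_\Omega\sigma_{11}\dd x=\cP(t,z(t))$. Let
$E=\operatorname{diag}(1,0,\dots,0)$. Equilibrium and $\int_\Omega e\dd x=tE$ give
\begin{equation}\label{work}
2\cI(t,z(t))=\int_\Omega\sigma{:}e\dd x=t\bar\sigma=\int_\Omega\bar\sigma E{:}e\dd x .
\end{equation}
Comparison with $u=0$ shows that $0\le\bar\sigma\le2t$.

We claim that also $\bar\sigma\le2$. Since $e=\frac12(1+z)\sigma$, identity
\eqref{work} and the Cauchy--Schwarz inequality give
$\int_\Omega(1+z)|\sigma|^2\dd x\le\bar\sigma^2(1+|D|)$. Subtracting
$\int_\Omega|\sigma|^2\dd x\ge\bar\sigma^2$, we find that
$\int_D|\sigma|^2\dd x\le\bar\sigma^2|D|$, and hence
$\int_D\sigma_{11}\dd x\le\bar\sigma|D|$. Taking $\va\odot\vn=e_{11}E$ in \eqref{Psi}
gives $\Psi\ge e_{11}^2$. By Lemma~\ref{l:layer}, $\sigma_{11}\le2$ outside $D$.
Thus $\bar\sigma(1-|D|)\le2(1-|D|)$. This proves the claim unless $|D|=1$, in which
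case $\bar\sigma=t\le2$.

The energy inequality now gives
\[
\cI(T,z(T))+\int_\Omega z(T)\dd x\le\int_0^T\min\{2t,2\}\dd t=2T-1 .
\]
On the other hand, for $z\in\{0,1\}$,
\[
\tfrac12(2-z)|e|^2+z=2e_{11}-1+\tfrac12(2-z)|e-(1+z)E|^2 .
\]
Integrating at time $T$, we obtain $e=(1+z(T))E$. Hence only the $(1,1)$ component of
$e(u)$ can be nonzero. Extend $u\in H_0^1(\Omega;\R^d)$ by zero. For $i\ge2$, the
equation $\partial_iu_i=0$ gives $u_i=0$. Then $\partial_2u_1=0$ gives $u_1=0$. So
$1+z(T)=T=3/2$, which is impossible.
\end{proof}

\begin{remark}[Scope of the results]
By \eqref{mass}, the evolution in Theorem~\ref{t:main} advances only by countably
many jumps. These are selected by energy comparison, so damage can occur before the
pointwise threshold in \eqref{LSb} is reached. We claim neither uniqueness nor
convergence of standard finite-element schemes. Existence of exact local solutions is
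not proved here for laws that violate \eqref{soft}, although Theorem~\ref{t:main}
applies to them. We also leave open whether energy equality can be achieved for
non-proportional loads without changing $k$.
\end{remark}

\end{document}
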